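# Complete Shaping of the Spatial Correlations of Entangled Photon Pairs with a Minimal Number of Phase Masks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatial light modulator can reshape the correlations of entangled photon pairs while leaving their intensity unchanged. With one phase mask, however, the correlations depend only on the sum or the difference of the photon positions. Here we determine how many masks are needed to remove this restriction. For pairs that are maximally entangled in $N$ modes, $\lfloor N/2\rfloor+1$ masks produce every correlation pattern allowed by lossless optics. This is half the depth of the best general-purpose design. It is exactly optimal for odd $N$, and within one mask of optimal for even $N$. When the camera has $n$ pixels that each collect $m$ modes, $\log_2 n$ binary masks reproduce any symmetric pattern of uniform intensity, with an error below $2/m$ in each conditional probability. This logarithmic scaling is optimal at fixed $m$. Finally, we prove that entanglement halves the number of masks needed to restore perfect correlations behind a lossless scattering medium.

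## I. Introduction

Many quantum imaging schemes obtain their information from the spatial correlations of photon pairs [1], so it is useful to be able to program these correlations. Cameron *et al.* showed how to do this with a spatial light modulator (SLM) [2]. When the SLM displays a phase $\theta(\mathbf r)$ in the near field (NF) of the crystal, the pairs diffract from $2\theta(\mathbf r)$. In the far field (FF), they diffract from $\theta(\mathbf r)+\theta(-\mathbf r)$. In both cases the intensity is unaffected. Later work encoded images in the correlations by shaping the pump [3], and studied how well one SLM can compensate a scattering medium [4,5]. It was also shown that pairs admit corrections that do not work for classical light, and that multi-plane devices could implement them in principle [6].

Multi-plane light converters provide this additional control [7] and have been used with entangled photons [8]. Their depth is usually set by the cost of an arbitrary $N$-mode unitary. This requires at least $N+1$ masks, and $N+2$ suffice with fixed layers of beam splitters [9,10]. When the masks are separated only by lenses, the best proven count is $2N+5$ [11–13]. Numerical designs also scale linearly with $N$, even for permutations [14].

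Shaping a given state should cost less than implementing a whole unitary. For example, routing photon pairs to users takes fewer switches than routing arbitrary permutations [15]. In the work closest to the present one, Koyama *et al.* did this with a planar network of $N/2$ layers [16]. Their network only permutes modes, so it does not create superpositions. Circuits with optimal gate count are also known for fermionic Gaussian states [17]. To our knowledge, the number of masks needed to shape two-photon correlations in general has not been determined.

Here, we extend the NF and FF configurations of Ref. [2] to cascades of masks. We give explicit constructions that reach all allowed correlations, together with lower bounds that hold for any fixed optics between the masks. We then apply them to scattering correction. The work is theoretical, and all proofs are given in the Methods.

## II. Optical Setup

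We describe the beam by $N$ transverse modes $|j\rangle$, $j=0,\dots,N-1$, one for each SLM macropixel. A phase mask is a matrix $D=\mathrm{diag}(e^{i\theta_j})$. A lens performs the discrete Fourier transform $F_{qj}=N^{-1/2}e^{-2\pi iqj/N}$. A *shaper* with $L$ masks applies

$$U=V_LD_LV_{L-1}\cdots V_1D_1V_0,\tag{1}$$

where the $V_\ell$ are fixed $N\times N$ unitaries. Both photons cross the same elements. There is no filtering or post-selection, and no empty modes are added.

The two-photon wavefunction is a matrix $\Psi$ that propagates as $\Psi\to U\Psi U^t$, and the measured correlations are $G^{(2)}_{jk}=|\Psi_{jk}|^2$. As in Ref. [2], we assume a thin crystal and a wide pump, and we take the illumination to be uniform over the $N$ modes. The input state is then

$$\Psi^{\rm NF}=\mathbb 1/\sqrt N\qquad\text{or}\qquad\Psi^{\rm FF}=J/\sqrt N,\tag{2}$$

where $J$ is the inversion $j\to N-1-j$.

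For even $N=2M$, our constructions can be built from SLMs connected by 4f relays, with a phase plate in the Fourier plane of each relay. The image inversion of a relay is removed by relabelling the pixels. To describe this arrangement we use the modes

$$|x,\pm\rangle=\frac{|x\rangle\pm|x+M\rangle}{\sqrt2},\qquad x=0,\dots,M-1,\tag{3}$$

with the label $x$ read modulo $M$. The $+$ modes contain only even Fourier components $q$, and the $-$ modes only odd ones. Three elements are needed, all adapted from Refs. [11,12]:

- **Mask.** On each pair $|x,+\rangle,|x,-\rangle$, a mask acts as $e^{i\alpha_x}e^{i\beta_x\sigma_x}$, where $\sigma_x$ is the Pauli matrix and $\alpha_x\pm\beta_x$ are the phases of pixels $x$ and $x+M$. It is therefore a row of tunable beam splitters.
- **Shift plate.** The plate $\Lambda(\delta,\xi)$ has phase $\xi-2\pi q\delta/N$ for even $q$, and zero for odd $q$. It sends $|x,+\rangle$ to $e^{i\xi}|x+\delta,+\rangle$ and leaves $|x,-\rangle$ unchanged.
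- **Output plate.** The plate $Y$ has phase $-\pi/4$ for even $q$ and $+\pi/4$ for odd $q$. Let $\Gamma$ be the mask with phase $\pi/2$ on the pixels $j\ge M$. Then $\Gamma Y\Gamma$ sends $|x,+\rangle$ to $|x\rangle$ and $|x,-\rangle$ to $|x+M\rangle$. The first $\Gamma$ is added to the preceding mask, and the second does not affect $G^{(2)}$.

## III. Multi-plane shaping theory

In this section we compare the amount of control needed for classical light and for photon pairs.

### A. Shaping coherent light

A coherent field propagates as $E\to UE$. Controlling all input fields means choosing $U$, which has $N^2$ real parameters. Apart from a global phase, each mask provides $N-1$ parameters. This gives the known requirement $L\ge N+1$ [12,13].

### B. Shaping entangled photon pairs

Now consider the states of equation (2). The output is $S/\sqrt N$, with $S=UU^t$ in the NF configuration and $S=UJU^t$ in the FF configuration. In both cases $S$ is symmetric and unitary. The intensity is therefore $\sum_k|S_{jk}|^2/N=1/N$ for any setting of the masks. We call $|S_{jk}|^2/N$ an *allowed pattern* when $S$ is a symmetric unitary, since lossless optics can produce no others.

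One mask followed by a lens, $U=FD$, gives

$$|S_{jk}|^{\rm NF}=\frac1N\Big|\sum_le^{2i\theta_l}e^{-2\pi il(j+k)/N}\Big|,\qquad |S_{jk}|^{\rm FF}=\frac1N\Big|\sum_le^{i(\theta_l+\theta_{N-1-l})}e^{-2\pi il(j-k)/N}\Big|.\tag{4}$$

These are the two shaping laws of Ref. [2]. They involve at most $N-1$ parameters, whereas the allowed patterns have $N(N-1)/2$ (Methods D).

The origin of these laws also suggests how to go further. The product $UU^t$ describes one passage backwards through the optics and one passage forwards, as in the advanced-wave picture [18]. In summary:

- Classical light crosses the shaper once, and sees $L$ masks.
- Pairs in the NF configuration see a mirror-symmetric system of $2L-1$ masks, whose central mask is $2\theta$.
- Pairs in the FF configuration see two copies of the shaper joined by an inversion. Opposite parts of the beam can be programmed independently, so they can act as the two halves of a larger network.

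This picture suggests a saving of a factor of two, but does not prove it. The two halves of the system are tied to each other, and a standard decomposition of $S$ need not respect this constraint. We now show that a suitable decomposition always exists.

## IV. Results

We begin with the NF configuration and a camera that resolves every mode.

**Result 1.** *Let $N\ge2$ and $d=\lfloor N/2\rfloor+1$.*

*(a) A shaper with $d$ masks, separated by fixed layers of balanced beam splitters, produces every allowed pattern exactly. With one more mask at the output, it produces every state $S/\sqrt N$ with $S$ symmetric and unitary. For targets with $S_{jk}=0$ whenever $|j-k|>b$, the same holds with $d=b+1$, independently of $N$.*

*(b) For even $N$, lenses and $N+2$ phase planes produce every allowed pattern, and $N+3$ planes produce every such state. The Fourier-plane plates are fixed, apart from at most one adjustable phase each.*

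*(c) For any fixed optics, producing all allowed patterns requires $L\ge N/2$, and producing all the states requires $L\ge N/2+1$. The general counts in (a) are therefore optimal for odd $N$. For even $N$, the set of output optics $V_L$ for which $N/2$ masks produce all allowed patterns has measure zero.*

The proof of (a) associates a pairing of the modes with the target state, and then undoes this pairing with a sorting network. Each mask removes one layer from both ends of the network, so $N$ layers are used up by about $N/2$ masks. The procedure gives the mask phases directly, without numerical optimisation.

Next, we consider the FF configuration with a camera whose $n$ pixels each collect $m$ consecutive modes, so that $N=nm$. Let $P_{aa'}$ be the probability of finding one photon in pixel $a'$ given that its twin is in pixel $a$. Since the photons are identical and the intensity is uniform, $P$ must be symmetric with unit row sums. As $m$ grows, these turn out to be the only constraints.

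**Result 2.** *Let $n=2^r$ with $r\ge1$, and let $m$ be even.*

*(a) A cascade of $r=\log_2n$ binary masks and $r$ static plates produces exactly every pattern*

$$P=(R+R^t)/m,\tag{5}$$

*where $R$ is a non-negative integer matrix whose rows and columns sum to $m/2$. In particular, it reproduces every symmetric non-negative $P$ with unit row sums to better than $2/m$ in each entry, and zero entries remain exactly zero.*

*(b) Suppose that $2m$ divides $n$. Consider any shaper, with any fixed pure input state, that reproduces the joint distribution $P/n$ of each pattern (5) to total variation distance $0.1$. Then*

$$L\ \ge\ \tfrac18\log_2(n/m)-1.\tag{6}$$

For example, take a $32\times32$ camera with two modes per pixel. Ten binary masks can then make the pixels coincide according to any chosen pairing, while the intensity image stays uniform. In this construction, each photon crosses one half of a Beneš switching network [19]. Equation (6) shows that the logarithmic scaling cannot be improved when $m\le n^{1-\epsilon}$ for a fixed $\epsilon>0$.

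Table I compares these results with general-purpose designs applied to the same tasks.

| Task | General-purpose design | This work | Lower bound |
|---|---|---|---|
| Any allowed pattern | $N+1$ [10] | $\lfloor N/2\rfloor+1$ | $\lceil N/2\rceil$ |
| Any state $S/\sqrt N$ | $N+2$ [10] | $\lfloor N/2\rfloor+2$ | $\lceil N/2\rceil+1$ |
| Same, with lenses only and all planes counted ($N$ even) | $2N+5$ [12] | $N+3$ | $N/2+1$ |
| Any pattern (5) | $2\log_2n-1$ [19] | $\log_2n$ | $\frac18\log_2(n/m)-1$ |

**Table I. Number of masks or switch layers needed to shape photon pairs.**

Finally, a real source only approximates equation (2). Because $U\otimes U$ is unitary, a source of fidelity $f$ with the ideal input gives an output of the same fidelity $f$ with the target. The measured distribution is then within total variation distance $\sqrt{1-f}$ of the ideal one. Source imperfections therefore do not accumulate along the cascade.

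## V. Applications

In this section we apply Result 1 to the correction of scattering. A shaper is placed before a lossless medium whose transmission matrix $T$ is an arbitrary, known $N\times N$ unitary. The aim is to restore perfect correlations, meaning that both photons leave in the same mode and that all modes are equally likely.

Classically correlated pairs can also show this pattern, so it offers a fair test of what entanglement contributes. We say that a source has Schmidt number at most $K$ if it is a mixture of wavefunctions of rank at most $K$ [20]. Separable sources have $K=1$.

**Result 3.** *With the NF state, $\lfloor N/2\rfloor+2$ masks restore perfect correlations for every $T$. With a fixed source of Schmidt number at most $K$, any shaper that does so for every $T$ has*

$$L\ \ge\ N-\frac{N(K-1)}{2(N-1)}.\tag{7}$$

For the first statement, we use Result 1(a) to prepare $S=T^{-1}(T^{-1})^t$, so that $TST^t=\mathbb 1$. The lower bound is proved in Methods G. It falls linearly from $N$ masks for a separable source to $N/2$ for a maximally entangled one.

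Entangled pairs therefore need strictly fewer masks than any separable source once $N\ge5$, and half as many for large $N$. The shaper does not have to invert the medium: it is enough for $TU$ to be real orthogonal. Such non-classical corrections were identified in Ref. [6]. Result 3 gives the saving in hardware that they allow.

## Conclusion

In summary, about $N/2$ phase masks are necessary and sufficient to produce every correlation pattern that lossless optics allows for maximally entangled pairs. A logarithmic number suffices to approximate any symmetric pattern of uniform intensity when each camera pixel collects many modes. The intensity is unchanged in both cases, as it is with a single mask.

Some gaps remain. For even $N$, specially chosen optics might save one mask. If the plates are counted as masks, the design with lenses is still a factor of two above the lower bound. Equation (6) gives no information when $m$ is comparable to $n$, which is the regime needed to approximate dense patterns.

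The results also rest on the discrete, lossless model of equation (1), and in particular on the absence of empty modes. Recent unitary synthesis algorithms translate into far fewer masks [21–23], but they use a number of modes that grows faster than any power of $N$.

## Methods

### A. Factorisation of a symmetric unitary at half depth

In this subsection and the next, the modes are labelled $1,\dots,N$. A layer of type I consists of the pairs $(1,2),(3,4),\dots$, and a layer of type II of the pairs $(2,3),(4,5),\dots$. We take $d$ layers of alternating type, with layer $d$ of type I. We show that every symmetric unitary can be written as

$$S=UU^t,\qquad U=\Phi B_d\cdots B_1,\tag{8}$$

where $\Phi$ is a diagonal unitary and $B_\ell$ is a unitary that mixes only the pairs of layer $\ell$. The correspondence with permutations in Steps 1 and 2 is an elementary case of the theory of Richardson and Springer [24]. We prove what is needed directly.

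**Step 1: a pairing of the modes.** Define the antiunitary map $\Theta v=S\bar v$. Since $\bar S=S^\dagger$, we have $\Theta^2=\mathbb 1$. Let $E_j$ be the span of the first $j$ modes. We claim that there are vectors $v_j\in E_j\setminus E_{j-1}$ and a permutation $w=w^{-1}$ such that

$$\Theta v_j=v_{w(j)}.\tag{9}$$

We use induction on the dimension, for any antilinear involution and any nested subspaces with $\dim E_j=j$. Let $v_1$ span $E_1$, and let $k$ be the smallest index with $\Theta v_1\in E_k$. If $k=1$, we adjust the phase of $v_1$ so that $\Theta v_1=v_1$. Otherwise we set $v_k=\Theta v_1$.

The span of $v_1$ and $v_k$ is invariant under $\Theta$. In the quotient by this span, the images of the $E_j$ with $j\ne1,k$ are again nested, with consecutive dimensions. By induction, we can choose the remaining $v_j\in E_j\setminus E_{j-1}$ so that, for $j\le l=w(j)$,

$$\Theta v_j=v_l+\alpha v_1+\beta v_k,$$

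with $\beta=0$ if $k=1$. Replacing $v_j$ by $v_j-\bar\beta v_1$ removes the term in $v_k$. If $l>j$, we then redefine $v_l$ as $\Theta v_j$. If $l=j$, we replace $v_j$ by $(v_j+\Theta v_j)/2$. Each replacement adds only a multiple of $v_1$, so $v_j\in E_j\setminus E_{j-1}$ still holds. This proves equation (9).

**Step 2: undoing the pairing.** Regard each pair of a layer as a switch that may or may not cross two wires. A network *routes* a permutation if some setting of its switches realises it. We use the odd–even transposition theorem: $N$ alternating layers of comparators, starting with type I, sort any list of $N$ numbers [25]. The mirror-symmetric network with layers

$$d,\ d-1,\ \dots,\ 1,\ 1,\ \dots,\ d-1,\ d\tag{10}$$

contains $2d-1\ge N$ alternating layers, so it routes $w$.

We also need a rule for removing a switch. Suppose that a network routes $u$, and that its first switch is the transposition $s=(j,j+1)$. Then the rest of the network routes $u$ if $u(j)<u(j+1)$, and $us$ otherwise.

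To see this, take a setting with the fewest crossings. No two wires cross twice, since both crossings could then be undone. The wires entering at $j$ and $j+1$ thus cross once if $u(j)>u(j+1)$, and never otherwise. If they cross, we can move their crossing to the first switch without changing $u$, which proves the rule. By symmetry, when $s$ is the last switch, the rest routes $u$ if $u^{-1}(j)<u^{-1}(j+1)$, and $su$ otherwise.

Now remove a switch $s$ of the outermost layer from both ends of the network (10). Since $w=w^{-1}$, there are three cases.

1. If $w(j)<w(j+1)$, the remaining network routes $w$. We leave the basis unchanged.
2. If $w(j)=j+1$, removing the first switch leaves $ws$. This fixes $j$ and $j+1$, so removing the last switch has no further effect. We replace $v_j,v_{j+1}$ by $v_j+v_{j+1}$ and $i(v_j-v_{j+1})$, which are both fixed by $\Theta$. Equation (9) now holds for $ws$.
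3. Otherwise, $w(j)>w(j+1)$ and these two values are not $j+1$ and $j$. Removing the first switch leaves $ws$. Its inverse $sw$ still has $sw(j)>sw(j+1)$, so removing the last switch leaves $sws$. We exchange $v_j$ and $v_{j+1}$, and equation (9) holds for $sws$.

In each case, the remaining network is mirror-symmetric and routes the permutation appearing in equation (9). We repeat this for every switch of layers $d,d-1,\dots,1$. At the end the network is empty, so the permutation is the identity and every $v_j$ is fixed by $\Theta$.

**Step 3: unitary gates.** Apply Gram–Schmidt orthonormalisation to the basis obtained after processing layers $d,\dots,\ell+1$, and let $Q_\ell$ be the unitary with the resulting columns. The initial matrix $Q_d$ is diagonal, because $v_j\in E_j$.

Processing layer $\ell$ changes the span of $v_1,\dots,v_j$ only if $(j,j+1)$ is a pair of that layer. Hence $Q_{\ell-1}=Q_\ell B_\ell$, with $B_\ell$ of the required form.

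Vectors fixed by $\Theta$ have real inner products, so the columns of $Q_0$ are also fixed by $\Theta$. This means $S\bar Q_0=Q_0$, or $S=Q_0Q_0^t$. Equation (8) follows with $\Phi=Q_d$.

**Short-range targets.** If $S_{jk}=0$ for $|j-k|>b$, then $\Theta E_j\subset E_{j+b}$. Since $w=w^{-1}$, this gives $|w(j)-j|\le b$.

For a threshold $k$, consider the binary list that is 1 where $w(j)>k$. It is 0 for $j\le k-b$ and 1 for $j>k+b$, so only a window of at most $2b$ entries is unsorted. Any $2b+1$ alternating layers of comparators sort this window. Comparators commute with thresholding, so the same layers sort $w$. The network (10) therefore routes $w$ when $d=b+1$, and the rest of the proof is unchanged.

### B. Conversion to phase masks

Every $2\times2$ unitary equals $e^{i\beta\sigma_x}$ up to diagonal phases on each side. Equation (8) thus becomes

$$U=\Phi_dC_d\Phi_{d-1}\cdots\Phi_1C_1\Phi_0,\tag{11}$$

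where the $\Phi_\ell$ are diagonal and $C_\ell$ applies some $e^{i\beta\sigma_x}$ to each pair of layer $\ell$.

We may take $\Phi_0=\mathbb 1$. Indeed, $B_1$ enters $S$ only through $B_1B_1^t$, whose blocks are symmetric unitaries. Multiplying such a block on both sides by the same diagonal phases, we can make its diagonal entries equal and non-negative. Unitarity then makes the off-diagonal entry imaginary, and if the diagonal vanishes we choose the phases to make it so. Each block therefore has the form $\phi\,e^{2i\beta\sigma_x}\phi=(\phi e^{i\beta\sigma_x})(\phi e^{i\beta\sigma_x})^t$, with $\phi$ diagonal.

The intermediate phases are absorbed as in Ref. [10]. For $1\le\ell<d$, we write $\Phi_\ell=A'_{\ell+1}A_\ell$, where the diagonal unitaries $A_\ell$ and $A'_{\ell+1}$ are constant on the pairs of layers $\ell$ and $\ell+1$ respectively. This gives one equation per mode. The equations can be solved in the order $1,\dots,N$, because each introduces a new unknown.

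Each pair now undergoes

$$e^{i\alpha}e^{i\beta\sigma_x}=h\,\mathrm{diag}\big(e^{i(\alpha+\beta)},e^{i(\alpha-\beta)}\big)\,h,\qquad h=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

Let $H_\ell$ apply $h$ to the pairs of layer $\ell$ and leave unpaired modes unchanged. Then

$$U=\Phi_d\,H_dD_d\,(H_dH_{d-1})\,D_{d-1}\cdots(H_2H_1)\,D_1H_1.\tag{12}$$

This is a shaper with $d$ masks, followed by a mask $\Phi_d$ that does not affect $G^{(2)}$. Result 1(a) follows.

### C. Implementation with lenses

For even $N$, identify modes $2x+1$ and $2x+2$ of equation (11) with $|x,+\rangle$ and $|x,-\rangle$. This change of basis is real orthogonal, so it leaves $\Psi^{\rm NF}$ unchanged. A type I layer is then a mask $D$. A type II layer is $\Lambda(1,0)D\Lambda(-1,0)$, which includes the extra pair $(N,1)$. We set $\beta=0$ on that pair.

The chain is now closed into a ring, so absorbing the phases $\varphi_j$ of $\Phi_\ell$ needs one more parameter. We write $\Phi_\ell=A'_{\ell+1}\Lambda(0,\xi_\ell)A_\ell$, with

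$$M\xi_\ell=\sum_{j\ \rm odd}\varphi_j-\sum_{j\ \rm even}\varphi_j.$$

The first $N-1$ equations are solved in order as before. Every pair contains one odd and one even mode, so the choice of $\xi_\ell$ ensures that the last equation also holds.

Exactly one plate $\Lambda(\pm1,\xi_\ell)$ now separates consecutive masks. If layer 1 is of type II, its initial factor $\Lambda(-1,0)$ is real orthogonal and can be dropped from $UU^t$. Layer $d$ is of type I, and is followed by the output plate, which maps the modes onto camera pixels.

There are $d$ masks and $d$ plates, giving $2d=N+2$ planes. One further mask supplies $\Phi_d$ and the second $\Gamma$. This proves Result 1(b).

### D. Lower bounds at full resolution

We use the fact that the smooth image of a manifold has measure zero in any manifold of larger dimension. The global phase of a mask does not affect $G^{(2)}$, so the patterns of a shaper depend on $L(N-1)$ parameters.

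Let $X$ be real and symmetric with zero diagonal, so that $S=e^{i\epsilon X}$ is a symmetric unitary. The map

$$(X_{jk})_{j<k}\ \mapsto\ (\epsilon^{-2}|S_{jk}|^2)_{j<k}$$

is analytic in $X$ and $\epsilon$, and reduces to $X_{jk}\mapsto X_{jk}^2$ at $\epsilon=0$. Its Jacobian at $X_{jk}=1$ is therefore invertible for small $\epsilon$. The off-diagonal entries of the allowed patterns thus fill an open set of dimension $N(N-1)/2$, which forces $L\ge N/2$.

The symmetric unitaries form a manifold of dimension $N(N+1)/2$. Including the global phase, we need $L(N-1)+1\ge N(N+1)/2$, or $L\ge N/2+1$.

For even $N$ and $L=N/2$, we adapt an argument from Ref. [13]. Fix $V_0,\dots,V_{L-1}$. Let $\Pi=U_\Pi U_\Pi^t$ be a permutation matrix made of $N/2$ disjoint exchanges. Producing its pattern requires $UU^t=\Phi\Pi\Phi$, where $\Phi$ is diagonal with one free phase per exchange.

Two unitaries give the same product $UU^t$ only if they differ on the right by a real orthogonal matrix $O$. Hence

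$$V_L=\Phi U_\Pi O\,(D_LV_{L-1}\cdots D_1V_0)^{-1}.$$

The right side has $N/2+N(N-1)/2+L(N-1)=N^2-N/2$ parameters. These $V_L$ have measure zero in the unitary group, which completes Result 1(c).

### E. Construction for a camera with several modes per pixel

We work in the basis (3). The input $J$ pairs $|x,\pm\rangle$ with $|M-1-x,\pm\rangle$, up to a sign. A phase $\pi$ on pixel $x+M$ exchanges $|x,+\rangle$ and $|x,-\rangle$, so a binary mask is a row of switches.

Let $m_\ell=N/2^\ell$ for $\ell=1,\dots,r$, and place the plate $\Lambda(m_{\ell+1},0)$ between masks $\ell$ and $\ell+1$. All these elements permute the modes, so the state remains a pairing of modes, up to signs.

Define the class $\mathcal C_\ell(c)$ as the $2^\ell$ modes $|x,\pm\rangle$ with $x\equiv c\pmod{m_\ell}$. The cascade up to mask $\ell$ preserves these classes. The input pairs $\mathcal C_\ell(c)$ with its partner class $\mathcal C_\ell(-1-c)$, which is different because $m_\ell$ is even.

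We claim that the first $\ell$ masks can pair the modes of partner classes by any bijection, independently for each pair of classes. For $\ell=1$ there are two bijections, and one switch selects between them.

For the induction step we use the routing argument of the Beneš network [19]. The class $\mathcal C_{\ell+1}(c)$ consists of two halves, $\mathcal C_\ell(c)$ and $\mathcal C_\ell(c+m_{\ell+1})$. After the plate, each of its switches in mask $\ell+1$ receives one mode from each half. The same is true of the partner class, whose halves are the partners of these two halves.

Given the desired bijection, form a graph whose vertices are the switches of the two classes, with one edge for each desired pair of output modes. This graph is bipartite and every vertex has degree two, so its edges can be coloured alternately with two colours. Assign the first colour to $\mathcal C_\ell(c)$ and its partner, and the second colour to the other two halves.

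Each switch meets one edge of each colour. Each colour therefore defines a bijection between partner halves, which the first $\ell$ masks can realise by induction. Each switch of mask $\ell+1$ then sends its two inputs to the outputs specified by their colours. This proves the claim.

The output plate maps $\mathcal C_r(c)$ to the modes $j\equiv c\pmod m$, of which there is exactly one in each camera pixel. The $m/2$ pairs of classes thus give arbitrary permutation matrices $\Pi_c$ of the pixels, and

$$P=\frac1m\sum_{c=0}^{m/2-1}(\Pi_c+\Pi_c^t).$$

By König's theorem, a non-negative integer matrix with all row and column sums equal to $m/2$ is a sum of $m/2$ permutation matrices. This gives equation (5).

For a general $P$, we round $mP/2$ to such a matrix $R$. Its row and column sums are integers, so no row or column contains exactly one non-integer entry. Any non-integer entries therefore contain a cycle that alternates between rows and columns. Along this cycle, add and subtract a common amount alternately until one entry becomes an integer, and repeat.

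The sums are preserved, integer entries are untouched, and every other entry ends at its floor or ceiling. Hence each entry of $(R+R^t)/m$ differs from that of $P$ by less than $2/m$. This proves Result 2(a).

The same proof applies to an $N_x\times N_y$ grid with camera pixels of $m_x\times m_y$ modes, where $m_x$ is even, $N_x/m_x\ge2$, and both $N_x/m_x$ and $N_y/m_y$ are powers of two. Equation (3) then combines the left and right halves of the grid. The plates shift by $N_x/4,\dots,m_x$ horizontally and then by $N_y/2,\dots,m_y$ vertically. The classes are the cosets of the shifts used so far.

### F. Logarithmic lower bound

The proof uses a dimension count of the kind introduced for quantum queries in Ref. [26]. Split the pixels into $m$ left groups and $m$ right groups, each of size $g=n/2m$. Between each left group and each right group, choose an independent, uniformly random perfect matching. This gives a graph $\mathcal G$ of degree $m$ with $p=m^2g=N/2$ edges.

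The pattern that is uniform on these edges has the form (5). To obtain $R$, orient each matching according to the parity of the sum of its two group labels.

Suppose that the shaper reproduces this pattern to distance $0.1$ for every $\mathcal G$. Detect $p$ independent photon pairs, call the record $y$, and let $Z$ be the number of distinct edges of $\mathcal G$ that appear in $y$.

For the exact pattern, the mean of $Z$ is at least $(1-1/e)p$. Each actual detection can be coupled to an exact one so that they differ with probability at most $0.1$, and each difference changes $Z$ by at most one. The actual mean is therefore at least $0.53p$. Since $Z\le p$,

$$\Pr(Z\ge p/2)\ge0.06.\tag{13}$$

On the other hand, every amplitude of $\Psi^{\otimes p}$ is a homogeneous polynomial of degree $2p=N$ in the $N$ numbers $e^{i\theta_j}$ of each mask. For all settings, these states lie in one subspace of dimension

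$$\Delta\le\binom{2N-1}{N}^L\le4^{NL}.$$

The projector onto each state is bounded by the projector onto this subspace. Hence $\Pr(y\,|\,\mathcal G)\le\Delta\,\nu(y)$, where $\nu$ is the distribution of records for the maximally mixed state on the subspace.

Now fix $y$ and let $\mathcal G$ be random. One matching contains $u$ given edges with probability at most $(g-u)!/g!\le(e/g)^u$. The record contains at most $2^p$ sets of $p/2$ distinct pixel pairs, so $Z\ge p/2$ has probability at most $2^p(e/g)^{p/2}$. Averaging equation (13) over $\mathcal G$ gives

$$0.06\le4^{NL}\,2^{N/2}\,(e/g)^{N/4}.$$

Taking logarithms,

$$L\ge\frac18\log_2\frac nm-\frac18\log_2(2e)-\frac14-\frac{2.1}N.$$

Since $N\ge2m^2\ge8$, the last three terms total less than one. This proves equation (6).

### G. Lower bound for scattering correction

Write the source as a finite mixture of wavefunctions $\Psi_\mu$ of rank at most $K$. Let $\mathcal W$ be the set of total transformations $W=TU$ that give perfect correlations. If this set is empty, no shaper succeeds. Otherwise we absorb one of its elements into the source. Every $\Psi_\mu$ is then diagonal with at most $K$ non-zero entries, and each mode is occupied by some $\Psi_\mu$.

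Group together the modes $j$ on which $|(\Psi_\mu)_{jj}|$ agrees for every $\mu$. Each group $\gamma$ has size $K_\gamma\le K$. The groups span the joint eigenspaces of the matrices $\Psi_\mu\Psi_\mu^\dagger$.

For $W\in\mathcal W$, all the matrices $W\Psi_\mu W^t$ are diagonal, and so are the matrices $W\Psi_\mu\Psi_\mu^\dagger W^\dagger$. Thus $W$ maps each joint eigenspace onto a span of modes. Up to a permutation of the outputs, it is block diagonal with one block $W_\gamma$ per group.

On a given group, choose a $\Psi_\mu$ that does not vanish there. It is proportional to $\phi_\gamma^2$ for a fixed diagonal unitary $\phi_\gamma$. The matrix $W_\gamma\phi_\gamma^2W_\gamma^t$ is diagonal and unitary, so it equals $\phi'^2$ for some diagonal unitary $\phi'$. It follows that $W_\gamma=\phi'O\phi_\gamma^{-1}$ with $O$ real orthogonal.

The set $\mathcal W$ is therefore covered by finitely many smooth families, each of dimension at most

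$$N+\sum_\gamma\frac{K_\gamma(K_\gamma-1)}2\ \le\ N+\frac{N(K-1)}2.$$

Every medium that can be corrected has the form $T=WU^{-1}$, and the global phases of the masks can be absorbed in $W$. Covering all $N^2$ dimensions of the unitary group thus requires

$$L(N-1)+N+\frac{N(K-1)}2\ \ge\ N^2,$$

which is equation (7).
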